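\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}

\begin{document}

\title[On maximal curves]
{On maximal curves which are not subcovers of any Hermitian, Suzuki or Ree curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for odd $n\geq 3$ and $(q,n)\neq(2,3)$, no Hermitian curve of any degree, and indeed no nonsingular plane curve, covers the generalized Giulietti-Korchm\'aros curve $\CC_{q,n}$ over the algebraic closure. For $q\neq 3$, no Suzuki or Ree curve covers it either. For $q\geq 3$ we also determine which generalized Giulietti-Korchm\'aros curves cover it.
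\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Let $p$ be a prime, let $q$ and $r$ denote powers of $p$, and let $\K$ be an algebraic closure of $\F_p$. Curves and surfaces are projective, nonsingular and geometrically irreducible. A curve of genus $g$ over $\F_{r^2}$ is \textit{maximal} if it has $r^2+1+2gr$ rational points, the largest number allowed by the Hasse-Weil bound. The classical examples are the Deligne-Lusztig curves \cite{DL76,Han92}. These are the Hermitian curves
\[
\CH_r:\quad x^r+x=y^{r+1},
\]
maximal over $\F_{r^2}$, and, for $r=pr_0^2$ with $r_0$ a power of $p$, the Suzuki curves ($p=2$) and the Ree curves ($p=3$), maximal over $\F_{r^4}$ and $\F_{r^6}$ respectively.

A curve $Y$ \textit{covers} a curve $\CC$, and $\CC$ is a \textit{subcover} of $Y$, if there is a nonconstant morphism $Y\longrightarrow\CC$. Unless a field is named, the morphism may be defined over $\K$. It need not be Galois or separable. Maximality over $\F_{r^2}$ passes to subcovers over $\F_{r^2}$ \cite[Proposition 6]{Lac87}, so one asks of each new maximal curve whether a classical one covers it.

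For odd $n\geq 3$ put $m=(q^n+1)/(q+1)$. The generalized GK curve $\CC_{q,n}$ is given by
\begin{equation}\label{GGK}
x^q+x=y^{q+1},\qquad y^{q^2}-y=z^m.
\end{equation}
It is maximal over $\F_{q^{2n}}$, and is due to Giulietti and Korchm\'aros \cite{GK09} for $n=3$ (the GK curve) and to Garcia, G\"uneri and Stichtenoth \cite{GGS10} in general. By \cite{GK09}, the curve $\CH_{q^3}$ covers $\CC_{q,3}$ over $\F_{q^6}$ exactly when $q=2$. Duursma and Mak \cite[Theorem 1.1]{DM12} proved that there is no Galois covering $\CH_{q^n}\longrightarrow\CC_{q,n}$ over $\F_{q^{2n}}$ when $q\geq 3$, and Giulietti, Montanucci and Zini \cite{GMZ16} did the same for $q=2$, $n\geq 5$. Recently Ma and Wang \cite[Theorem B]{MW26a} removed the Galois hypothesis for $q\geq 3$. For $q=2$ it can be removed by their theorem that separable coverings by $\CH_r$ of degree at most $r/3+1$ are Galois \cite[Corollary 7.8]{MW26b}.

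All these results concern the single Hermitian curve $\CH_{q^n}$. Their proofs use the fact that a covering would have degree less than $q^n$. This leaves open whether $\CC_{q,n}$ is a subcover of a larger Hermitian curve $\CH_r$, for which the degree may be of the order of $r^2$. We settle this for all $q$, $n$ and $r$.

\begin{theorem}\label{thmplane}
Let $n\geq 3$ be odd and $(q,n)\neq(2,3)$. Then $\CC_{q,n}$ is not a subcover over $\K$ of any Hermitian curve, nor of any other nonsingular plane curve.
\end{theorem}

The exception is necessary, since $\CH_8$ covers $\CC_{2,3}$. For the other two classical families we prove the following.

\begin{theorem}\label{thmDL}
Let $n\geq 3$ be odd. If $q$ is a power of $2$, then $\CC_{q,n}$ is not a subcover over $\K$ of any Suzuki curve. If $q\geq 9$ is a power of $3$, then it is not a subcover over $\K$ of any Ree curve.
\end{theorem}

In particular, for $q\geq 4$ no Deligne-Lusztig curve covers $\CC_{q,n}$.

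Next we allow the covering curve to come from the later families. Let $\CX_{q,n}$ be the curve given by the second equation in \eqref{GGK} (see \cite{ABQ09,GS06}), and let $\CB_{q,n}$ be the curve of Beelen and Montanucci \cite{BM18},
\[
y^{q+1}=x^{q+1}-1,\qquad z^m=(x^{q^2}-x)/y^q.
\]
Both are maximal over $\F_{q^{2n}}$.

\begin{theorem}\label{thmGK}
Let $q\geq 3$, and let $n,\nu\geq 3$ be odd. Over $\K$, the curve $\CC_{q,n}$ is
\begin{enumerate}
\item not a subcover of $\CX_{r,\nu}$;
\item a subcover of $\CC_{r,\nu}$ if and only if $r=q$ and $n\mid\nu$;
\item a subcover of $\CB_{r,\nu}$ if and only if $r=q$, $n=3$ and $3\mid\nu$.
\end{enumerate}
\end{theorem}

Thus for $q\geq 3$ and $n\geq 5$, no GK curve covers $\CC_{q,n}$.

For the proofs we place the covering curve $Y$ on a surface where it has large self-intersection. Proposition \ref{proplb} bounds the degree of a map $Y\longrightarrow\CH_q$ from below in terms of $Y^2$, unless the map extends to the surface. This takes the place of the bounds from point counts and ramification in \cite{DM12,GK09}. The idea of reaching a contradiction by extending the relation $x^q+x=y^{q+1}$ from a curve to the plane is that of Ma and Wang \cite{MW26a}, and a similar plan is used in \cite{Pre26} for maps between nonsingular plane curves. The extension of pencils from a curve to a surface goes back to Serrano \cite{Ser87}. We use the vector bundle method of Reider and Lazarsfeld \cite{Laz97,Rei88}, which was applied to such extensions, also in positive characteristic, by Paoletti \cite{Pao95}. Section \ref{secsurf} constructs the surfaces we need, and Section \ref{sectwo} gives a separate argument for plane curves when $q=2$.

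One case remains open among the Deligne-Lusztig curves: we have not decided whether a Ree curve can cover $\CC_{3,n}$.

\section{Coverings of the generalized GK curve}\label{seccov}

From now on we work over $\K$. We recall some facts from \cite{GGS10}. The map $\CC_{q,n}\longrightarrow\CH_q$ is cyclic of degree $m$. It is totally ramified over the $q^3$ simple zeros and the single pole of $y^{q^2}-y$, and unramified elsewhere. The functions $x,y,z$ have one common pole, of orders $(q+1)m$, $qm$, $q^3$, and no other poles. The genus satisfies
\begin{equation}\label{genus}
2g(\CC_{q,n})-2=(q^2-1)(q^n+1)-(q^3+1)\geq (q^2-2)(q+1)m.
\end{equation}

If a covering $Y\longrightarrow\CC_{q,n}$ is inseparable, then $x,y,z$ are $p$-th powers in $\K(Y)$. Their $p$-th roots again satisfy \eqref{GGK} and define a covering of smaller degree. So we may and do assume that all coverings of $\CC_{q,n}$ are separable.

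Let $Y\longrightarrow\CC_{q,n}$ have degree $d$. The composite $\psi:Y\longrightarrow\CH_q$ has degree $e=dm$, and the Hurwitz formula with \eqref{genus} gives
\begin{equation}\label{upper}
e\leq\frac{2g(Y)-2}{(q+1)(q^2-2)}.
\end{equation}

\section{The degree of a map to the Hermitian curve}\label{secdeg}

Let $Y$ be a curve on a surface $S$, with $s=Y^2>0$. Then $Y$ is nef, and the Hodge index theorem gives $D^2\leq (D\cdot Y)^2/s$ for every divisor $D$. Let $v$ be the valuation of $\K(S)$ along $Y$. For $f\in\K(Y)$ we write $\hat f$ for any function on $S$ that restricts to $f$. If $Q$ is a power of $p$, then $\hat f^Q$ is determined by $f$ up to terms with $v\geq Q$.

We use Bogomolov's theorem in the form that holds on every surface in characteristic $p$.

\begin{theorem}[{\cite[Theorem 1]{SB91}}]\label{bog}
Let $\CE$ be a vector bundle of rank two on $S$ with $c_1(\CE)^2>4c_2(\CE)$. For some power $Q$ of $p$, the pullback $\CE^{(Q)}$ of $\CE$ under the $Q$-th power Frobenius map has an exact sequence
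\[
0\longrightarrow\CO_S(D_1)\longrightarrow\CE^{(Q)}\longrightarrow\mathcal{I}_W(D_2)\longrightarrow 0,
\]
where $W$ is a finite subscheme and $D_1-D_2$ is big.
\end{theorem}

\begin{lemma}\label{lemext}
Let $0<\kappa\leq 1/2$, and let $f\in\K(Y)$ be nonconstant with $\deg f<\kappa(1-\kappa)s$. For every large power $Q$ of $p$ there is $\tilde f\in\K(S)$ whose polar divisor $M_f$ satisfies
\[
M_f\cdot Y<\kappa Qs, \qquad\text{and such that}\qquad v(\tilde f-\hat f^Q)>(1-\kappa^2)Q.
\]
\end{lemma}

\begin{proof}
It is enough to find one $Q$, since we can then raise $\tilde f$ to $p$-th powers. Let $\CE$ be the kernel of the surjection
\[
\CO_S^2\longrightarrow\CO_Y((f)_\infty),\qquad (a,b)\longmapsto a-bf.
\]
It is locally free of rank two, with $c_1=-Y$ and $c_2=\deg f<s/4$. Apply Theorem \ref{bog} and put $M=-D_1$, so that $D_2=M-QY$. Write $M\cdot Y=\gamma Qs$. Since $QY-2M$ is big and $Y$ is a nef curve, $\gamma<1/2$. Moreover
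\begin{equation}\label{ctwo}
Q^2\deg f=c_2(\CE^{(Q)})\geq M\cdot(QY-M)\geq\gamma(1-\gamma)Q^2s.
\end{equation}
Hence $\gamma<\kappa$.

At the generic point of $Y$, the module $\CE$ has the basis $(\hat f,1)$, $(\tau,0)$, where $v(\tau)=1$. So $\CE^{(Q)}\subset\CO_S^2$ has the basis $(\hat f^Q,1)$, $(\tau^Q,0)$ there. The inclusion of $\CO_S(-M)$ is therefore given by sections $a,b$ of $\CO_S(M)$, not both zero, with $v(a-b\hat f^Q)\geq Q$. Let $j=\min(v(a),v(b))$. Then $js\leq M\cdot Y$, so $j<Q$, and it follows that $v(a)=v(b)=j$.

Put $\tilde f=a/b$. Then $v(\tilde f-\hat f^Q)\geq Q-j>0$, so $\tilde f$ restricts to $f^Q$ on $Y$. Thus
\[
Q\deg f\leq M_f\cdot Y\leq (M-jY)\cdot Y=\gamma Qs-js.
\]
This gives the first assertion. Together with \eqref{ctwo} it gives $j\leq\gamma^2Q<\kappa^2Q$, which is the second.
\end{proof}

We say that $\psi=(x,y):Y\longrightarrow\CH_q$ \textit{extends to $S$} if some morphism $S\longrightarrow\CH_q$ restricts on $Y$ to $(x^Q,y^Q)$, for some power $Q$ of $p$.

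\begin{prop}\label{proplb}
Let $q\geq 3$, and let $\psi:Y\longrightarrow\CH_q$ be a covering of degree $e$ that does not extend to $S$. Then
\[
e\geq\frac{Y^2}{(q+1)(q+2)}.
\]
\end{prop}

\begin{proof}
Suppose that $s>(q+1)(q+2)e$, and put $\kappa=1/(q+1)$. The functions $y$ and $w=x/y$ have degree $q$ on $\CH_q$, and hence degree $qe<\kappa(1-\kappa)s$ on $Y$. Take $\tilde y$ and $\tilde w$ as in Lemma \ref{lemext}, with the same $Q$. Put $\tilde x=\tilde y\tilde w$ and $t=\lceil(1-\kappa^2)Q\rceil$. Then
\begin{equation}\label{prec}
v(\tilde x-\hat x^Q)\geq t,\qquad v(\tilde y-\hat y^Q)\geq t,\qquad 1\leq\frac Qt\leq\frac{(q+1)^2}{q(q+2)}.
\end{equation}
Let $L$ be the least effective divisor bounding the poles of $\tilde x$ and $\tilde y$. The sections $1,\tilde x,\tilde y$ of $\CO_S(L)$ have a finite base scheme $Z$, and define a rational map $\Psi$ from $S$ to $\PP^2$. Write $L\cdot Y=\lambda ts$. Since $L\leq M_y+M_w$ and $q\geq 3$,
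\[
\lambda<\frac{2\kappa Q}{t}\leq\frac{2(q+1)}{q(q+2)}<\frac{q}{q+1}.
\]

Let $h=\tilde x^q+\tilde x-\tilde y^{q+1}$. A rational map from $S$ to a curve of positive genus is a morphism, so $h=0$ would mean that $\psi$ extends. Thus $h\neq 0$. By \eqref{prec} we have $v(h)\geq t$, while the poles of $h$ are bounded by $(q+1)L$. Intersecting the divisor of $h$ with $Y$ gives $\lambda\geq 1/(q+1)$. Therefore
\begin{equation}\label{lambda}
\lambda(1-\lambda)\geq\frac{q}{(q+1)^2}.
\end{equation}

The closure of the image of $\Psi$ is irreducible and properly contains $\CH_q$, so $\Psi$ is dominant. The valuation $v$ lies over the valuation of $\K(\PP^2)$ along $\CH_q$, with ramification index $v(h)\geq t$ and residue degree $[\K(Y):\K(x^Q,y^Q)]=Qe$. Hence $\deg\Psi\geq tQe$.

We now estimate the length of $Z$. Let $P\in Y$, let $\tau$ be a local equation of $Y$ at $P$, and let $a_0,a_1,a_2\in\CO_{S,P}$ represent our three sections. Near $P$ on $Y$, write $(1:x:y)=(b_0:b_1:b_2)$ with $b_k\in\CO_{S,P}$ and with $b_i=1$ for some $i$. By \eqref{prec}, $v(a_k-a_ib_k^Q)\geq t$ for each $k$. So the ideal of $Z$ at $P$ lies in $(a_i,\tau^t)$, whose colength is $t$ times the order of $a_i|_Y$ at $P$. These orders are the multiplicities of the base divisor of the restricted linear series on $Y$, so they add up to $L\cdot Y-Q(q+1)e$.

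Two members of our linear system that come from lines through a general point of $\PP^2$ meet in a finite scheme, which contains $Z$ and a fibre of $\Psi$ disjoint from $Z$. Thus
\[
\lambda^2t^2s\geq L^2\geq\deg\Psi+\operatorname{length}Z\geq tQe+t\bigl(\lambda ts-Q(q+1)e\bigr),
\]
that is, $\lambda(1-\lambda)s\leq qeQ/t$. By \eqref{prec} and \eqref{lambda},
\[
s\leq\frac{(q+1)^4}{q(q+2)}\,e\leq(q+1)(q+2)e,
\]
a contradiction.
\end{proof}

Comparing this with \eqref{upper} gives the statement that we will apply.

\begin{cor}\label{corext}
Let $q\geq 3$, and let $Y$ be a curve on a surface $S$ with
\begin{equation}\label{ratio}
2g(Y)-2<\frac{q^2-2}{q+2}\,Y^2.
\end{equation}
For every separable covering $Y\longrightarrow\CC_{q,n}$, the composite $Y\longrightarrow\CH_q$ extends to $S$. In particular, if $S$ has no morphism onto a curve of positive genus, then $Y$ does not cover $\CC_{q,n}$.
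\end{cor}

The constant in \eqref{ratio} increases with $q$. For $q=3,4,9$ it equals $7/5$, $7/3$, $79/11$.

\section{Surfaces containing the maximal curves}\label{secsurf}

We begin with cyclic coverings.

\begin{lemma}\label{lemkummer}
Let $f$ be a nonconstant function with only simple zeros on a curve $B$, and let $\mu$ be prime to $p$. The covering $Y$ of $B$ given by $u^\mu=f$ embeds, over $B$, in a blow-up $S$ of $B\times\PP^1$ in such a way that $Y^2=\mu\deg f$.
\end{lemma}

\begin{proof}
Let $u$ be the coordinate on $\PP^1$. The function $\rho=u^\mu/f$ on $B\times\PP^1$ is indeterminate where $u=f=0$ and where $u=f=\infty$. Let $S$ be obtained by successively blowing up the points of indeterminacy of the second kind, including infinitely near ones. The group $\mathbb{G}_m$ acts by scaling $u$ and fixes each centre, so it acts on $S$. It scales $\rho$ with weight $\mu$, which is prime to $p$. Hence the level sets $\rho=c$ with $c\in\K^*$ are nonsingular and contain no $\mathbb{G}_m$-stable curve.

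Their closures $Y_c$ are linearly equivalent, and they are irreducible by Eisenstein's criterion. They meet only at the $\deg f$ points $u=f=0$. At such a point $u$ and $f$ are local coordinates and $Y_c$ is given by $u^\mu=cf$. So the $Y_c$ are nonsingular there, and any two of them meet with multiplicity $\mu$. Take $Y=Y_1$.
\end{proof}

We turn to the Suzuki and Ree curves. Let $p=2$ and $G=\mathrm{Sp}_4$, or $p=3$ and $G=G_2$. We recall the geometry of the symplectic quadrangle and the split Cayley hexagon \cite[Chapter 2]{VM98}. The variety of points $\CP$ is $\PP^3$ for $p=2$, and a nonsingular quadric in $\PP^6$ for $p=3$. The variety of lines $\CL$ parametrizes certain projective lines in $\CP$. These are the quotients of $G$ by its two maximal parabolic subgroups, and both have dimension $2p-1$. The flag variety of $G$ is
\[
I=\{(\ell,a)\in\CL\times\CP: a\in\ell\}.
\]
The members of $\CL$ through a point $a$ are the lines through $a$ in a plane $\Pi_a\subset\CP$. Given $\ell\in\CL$ and $b\in\CP\setminus\ell$, there is at most one $a\in\ell$ with $b\in\Pi_a$. For $p=2$ there is always one. For $p=3$ there is one exactly when $b$ is orthogonal to $\ell$.

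Let $H$ be the hyperplane class of $\CP$ and $\Lambda$ the Pl\"ucker class of $\CL$; we use the same letters for their pullbacks. The flags $a\in\ell\subset\Pi_a$ define vector bundles $U_1\subset U_2\subset U_3$ on $I$, and
\begin{equation}\label{chern}
c_1(U_1)=-H,\qquad c_1(U_2)=-\Lambda,\qquad c_1(U_3)=-(p-1)H.
\end{equation}
For $p=2$ the last formula holds because $U_3=U_1^\perp$. For $p=3$ it holds because the three highest weights $2\alpha+\beta$, $\alpha+\beta$, $\alpha$ of the $7$-dimensional representation add up to twice the first.

The exceptional isogeny of $G$, followed by the $r_0$-th power Frobenius map, induces a morphism $F:\CL\longrightarrow\CP$ with $F^*H=r_0\Lambda$. The Suzuki or Ree curve with parameter $r=pr_0^2$ is the Deligne-Lusztig curve
\[
Y=\{\ell\in\CL: F(\ell)\in\ell\}
\]
(see \cite{DL76,Han92}, and \cite{ED15} for explicit equations).

\begin{prop}\label{propDL}
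Let $r_0>1$, and let $\delta$ be the degree of $\Lambda$ on $Y$. Then $2g(Y)-2=(pr_0-2)\delta$. Moreover, $Y$ embeds with
\[
Y^2=(r_0+3-2p)\delta
\]
in a surface $S$ that has no morphism onto a curve of positive genus.
\end{prop}

\begin{proof}
Let $\Omega$ be a nonsingular $G$-stable closed subvariety of $\CL\times\CP$ or of $I\times\CP$. Its projection to the last factor is surjective on tangent spaces, because the orbit maps $G\longrightarrow\CP$ are. Since $r_0>1$, we have $dF=0$. So the graph of $F$ is transversal to $\Omega$.

Taking $\Omega=I\subset\CL\times\CP$, we see that the tangent bundle of $Y$ is the pullback, under $\ell\mapsto(\ell,F(\ell))$, of the relative tangent bundle of $I\longrightarrow\CP$. The latter is $\mathrm{Hom}(U_2/U_1,U_3/U_2)$, of class $2\Lambda-pH$ by \eqref{chern}. This gives the formula for the genus.

Now take for $\Omega$ the two subvarieties of $I\times\CP$ consisting of the triples $(\ell,a,b)$ with $b\in\Pi_a$ and with $b\in\ell$. It follows that
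\[
T=\{(\ell,a)\in I: F(\ell)\in\Pi_a\}
\]
is nonsingular of dimension three, and that the ruled surface
\[
R=\{(\ell,a)\in I:\ell\in Y\}
\]
is the zero scheme on $T$ of the natural map $F^*\CO_\CP(-1)\longrightarrow U_3/U_2$. By \eqref{chern},
\begin{equation}\label{classR}
R\sim(r_0+1)\Lambda-(p-1)H\qquad\text{on }T.
\end{equation}

We claim that $T$ is connected and $H^1(T)=0$, where cohomology is \'etale with coefficients in $\mathbb{Q}_5$. Let $T_0$ be the image of $T$ in $\CL$. The fibres of $T\longrightarrow T_0$ are points and projective lines, so $H^i(T)=H^i(T_0)$ for $i\leq 1$. As $\CL$ is connected with $H^1(\CL)=0$, it suffices to show that $H^i(T_0)=H^i(\CL)$ for $i\leq 1$. For $p=2$ we have $T_0=\CL$. For $p=3$ we have $T_0=\{\ell:F(\ell)\perp\ell\}$, and we use an argument of Sommese \cite{Som78}. The set
\[
J=\{(\ell,a)\in I: a\text{ is not orthogonal to }F(\ell)\}
\]
is the complement of a divisor in the ample class $r_0\Lambda+H$. So it is a nonsingular affine variety of dimension six, and $H^i_c(J)=0$ for $i<6$. It is also an $\mathbb{A}^1$-bundle over $\CL\setminus T_0$. Hence $H^i_c(\CL\setminus T_0)=0$ for $i<4$, and the claim follows.

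Let $S$ be a general member of the very ample system $|\Lambda+H|$ on $T$. By the theorems of Bertini and Lefschetz, $S$ is a surface with $H^1(S)=0$, so it has no morphism onto a curve of positive genus. Also $S\cap R$ is a nonsingular irreducible curve meeting each fibre of $R\longrightarrow Y$ once, so it is isomorphic to $Y$. On $R$ we have $\Lambda^2=0$ and $\Lambda\cdot H=H^2=\delta$. By \eqref{classR}, the self-intersection of $S\cap R$ on $S$ is
\[
\bigl((r_0+1)\Lambda-(p-1)H\bigr)\cdot(\Lambda+H)\cdot R=(r_0+3-2p)\delta. \qedhere
\]
\end{proof}

\section{Functions of small degree on a plane curve}\label{sectwo}

For $q=2$ we need two elementary lemmas. Let $Y\subset\PP^2$ be a curve of degree $N$, and write $(A)$ for the divisor cut on $Y$ by a form $A$. Every section of $\CO_Y(k)$ is given by a form of degree $k$, and no nonzero form of degree less than $N$ vanishes on $Y$. If $A$ and $B$ are coprime, then by B\'ezout's theorem a divisor bounded above by both $(A)$ and $(B)$ has degree at most $\deg A\cdot\deg B$. The first lemma is well known (compare \cite{Laz97} and \cite[Lemma 1.1]{Pre26}); we include a proof valid in every characteristic.

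\begin{lemma}\label{lempencil}
Let $f\in\K(Y)$ be nonconstant with $\deg f<N^2/4$. Then $f=A/B$ for coprime forms $A,B$ of some degree $k<N/2$, and $k(N-k)\leq\deg f$.
\end{lemma}

\begin{proof}
Let $D=(f)_\infty$ and $k_0=\lfloor(N-1)/2\rfloor$. If $\CO_Y(k_0)(D)$ is special, then some nonzero form $B$ of degree $N-3-k_0\leq k_0$ has $(B)\geq D$, and $fB$ is given by a form $A$. Otherwise its space of sections has dimension
\[
k_0N+\deg f-N(N-3)/2<(k_0+1)(k_0+2),
\]
so the map $(A,B)\mapsto A-fB$ on pairs of forms of degree $k_0$ has a nonzero kernel. In both cases, cancelling common factors gives $f=A/B$ with coprime forms of degree $k\leq k_0$. The divisor $(B)-D$ is bounded above by $(A)$ and $(B)$, so $kN-\deg f\leq k^2$.
\end{proof}

\begin{lemma}\label{lemAS}
Let $p=2$ and let $c\geq 3$ be odd. Suppose that $w^2+w=f^c$ in $\K(Y)$, where $f$ is nonconstant and is the restriction of $\tilde f\in\K(\PP^2)$. If $V$ is a nonzero form such that $V^2\tilde f^c$ is a polynomial, then $\deg V\geq N/2$.
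\end{lemma}

\begin{proof}
Suppose that $\deg V<N/2$. The rational section $Vw$ of $\CO_Y(\deg V)$ satisfies a monic equation with regular coefficients, so it is given by a form $W$. The form $W^2+VW-V^2\tilde f^c$ vanishes on $Y$ and has degree less than $N$, so it is zero. Then $(\tilde f,W/V)$ is a nonconstant rational map from $\PP^2$ to a curve of genus $(c-1)/2>0$, which is impossible.
\end{proof}

\section{Curves that cover the generalized GK curve}\label{secpf}

\begin{proof}[Proof of Theorem \ref{thmplane}]
Let $Y\subset\PP^2$ have degree $N$. Then $2g(Y)-2=N(N-3)<Y^2$, so for $q\geq 3$ the theorem follows from Corollary \ref{corext}.

Let $q=2$ and $n\geq 5$, so that $m=11$ or $m\geq 43$. Suppose that $Y$ covers $\CC_{2,n}$ separably with degree $d$. By \eqref{genus} and the Hurwitz formula,
\[
9(m-1)d<N^2.
\]
There is an effective divisor $D$ of degree $d$ on $Y$ with $(z)_\infty=8D$ and $(y)_\infty=2mD$. By Lemma \ref{lempencil}, $z=A/B$ with coprime forms of degree $k=\kappa N$, where
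\begin{equation}\label{kappa}
\kappa<\frac12,\qquad \kappa(1-\kappa)<\frac{8}{9(m-1)}.
\end{equation}
The function $w=y^2+y$ satisfies $w^2+w=z^m$. Lemma \ref{lemAS} with $V=B^{(m+1)/2}$ gives $\kappa\geq 1/(m+1)$. So \eqref{kappa} implies $9m(m-1)<8(m+1)^2$, which is false for $m\geq 43$.

It remains to treat $m=11$. Here $90d<N^2$, and \eqref{kappa} gives $k<N/10$. Since $22d<N^2/4$, we can write $y=A'/B'$ with coprime forms of degree $k'<N/2$. As $(B')\geq 22D$, the section $z^2B'$ is regular, and is given by a form $A''$. The form $A^2B'-B^2A''$ vanishes on $Y$ and has degree $2k+k'<N$, so it is zero. Hence $B'=B^2E$ for a form $E$ of degree $j=k'-2k$.

Since $(B)\geq 8D$, we have
\[
(E)-6D\leq(B')-22D\leq(A').
\]
The forms $E$ and $A'$ are coprime, so $jN-6d\leq jk'$, that is,
\[
j(N-k')\leq 6d<N^2/15.
\]
From $k'<N/2$ we get $j<2N/15$. Then $k'=2k+j<N/3$, and the same inequality now gives $j<N/10$. Thus $V=B^3E^2$ has degree $3k+2j<N/2$, and $V^2(A'/B')^3=A'^3E$ is a polynomial. As $x^2+x=y^3$, this contradicts Lemma \ref{lemAS}.
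\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDL}]
First let $Y$ be a Ree curve and $q\geq 9$. For $r_0=1$ and $r_0=3$, the genus of $Y$ is $15$ and $3627$, which is less than $g(\CC_{q,n})$ by \eqref{genus}. For $r_0\geq 9$, the surface of Proposition \ref{propDL} has
\[
\frac{2g(Y)-2}{Y^2}=\frac{3r_0-2}{r_0-3}\leq\frac{25}{6}<\frac{79}{11},
\]
and Corollary \ref{corext} applies.

Now let $Y$ be a Suzuki curve. For $r_0=1$ it has genus one. For $r_0\geq 2$, Proposition \ref{propDL} gives $2g(Y)-2=2Y^2$, and Corollary \ref{corext} applies when $q\geq 4$.

For $q=2$ we compare Frobenius endomorphisms, much as in \cite[Lemma 2.2]{MW26b}. On the Jacobian of a maximal curve over a field with $a^2$ elements, Frobenius acts as $-a$. Let $\Phi$ be the $r^{4n}$-th power Frobenius map. It is an odd power of the Frobenius map of $\F_{r^4}$ and an even power of that of $\F_{2^{2n}}$. So it acts as $-r^{2n}$ on the Jacobian of $Y$ and as $r^{2n}$ on the Jacobian of $\CC_{2,n}$.

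Suppose that $\phi:Y\longrightarrow\CC_{2,n}$ is a covering, and let $\phi'$ be its conjugate, with $\Phi\phi=\phi'\Phi$. Then $r^{2n}(\phi_*+\phi'_*)=0$ on Jacobians, and hence $\phi_*+\phi'_*=0$. So the divisors $\phi(P)+\phi'(P)$, for $P\in Y$, are all linearly equivalent, and $\CC_{2,n}$ is hyperelliptic. It then has at most $2(4^n+1)$ points over $\F_{4^n}$. But it has $4^n+1+(3\cdot 2^n-4)2^n$ such points, which is more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGK}]
Put $\mu=(r^\nu+1)/(r+1)$. By Lemma \ref{lemkummer}, $Y=\CX_{r,\nu}$ lies on a rational surface with $Y^2=\mu r^2$. Since $2g(Y)=(r^2-1)(\mu-1)$, Corollary \ref{corext} gives (1).

Let $Y$ be $\CC_{r,\nu}$ or $\CB_{r,\nu}$. These curves have the same genus. Each is a covering $u^\mu=f$ of $\CH_r$, totally ramified over $r^3+1$ points, where $f$ has simple zeros and has degree $r^3$ or $r^3-r$ respectively (for $\CB_{r,\nu}$, see \cite[Proposition 2.1]{BM18} and its proof). On the surface $S$ of Lemma \ref{lemkummer},
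\[
2g(Y)-2<(r^2-1)(r+1)\mu\leq\frac{r+1}{r}\,Y^2.
\]
This implies \eqref{ratio}: for $r\geq 3$ because $4/3<7/5$, and for $r=2$ because then $q\geq 4$.

Suppose that $Y$ covers $\CC_{q,n}$ separably, and let $x,y,z\in\K(Y)$ be the functions in \eqref{GGK}. By Corollary \ref{corext}, the map $(x,y)$ extends to $S$. A morphism $S\longrightarrow\CH_q$ contracts the fibres of $S\longrightarrow\CH_r$, so $x^Q,y^Q\in\K(\CH_r)$. As $Y$ is separable over $\CH_r$, we get $x,y\in\K(\CH_r)$. These functions define a separable covering $\CH_r\longrightarrow\C\!H_q$, say of degree $c$.

By Theorem \ref{thmplane}, $z\notin\K(\CH_r)$. So the subfield $\K(\CH_r)(z)$ of $\K(Y)$ is ramified over all $r^3+1$ branch points. Since $z^m=y^{q^2}-y$, each of these is a zero or a pole of $y^{q^2}-y$. Together with the Hurwitz formula, this gives
\[
r^3+1\leq c\,(q^3+1),\qquad c\,(q+1)(q-2)\leq(r+1)(r-2).
\]
Hence $r\geq q$, and eliminating $c$ yields
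\[
r+\frac{3}{r-2}\leq q+\frac{3}{q-2}\leq q+3.
\]
If $r>q$, then $r\geq 2q\geq q+3$, which is impossible. So $r=q$ and $c=1$.

Therefore $\K(x,y,z)$ is the intermediate field of degree $m$ in the cyclic extension $\K(Y)/\K(\CH_q)$. In particular $q^n+1$ divides $q^\nu+1$, so $n\mid\nu$. This intermediate field is generated by $u^{\mu/m}$, and so it is the function field of $\CC_{q,n}$ or of $\CB_{q,n}$ respectively. The curves $\CB_{q,n}$ and $\CC_{q,n}$ are isomorphic over $\K$ exactly when $n=3$ \cite[Corollary 2.6 and Remark 4.5]{BM18}. Thus the conditions in (2) and (3) are necessary. When they hold, $m$ divides $\mu$ and the same intermediate field provides a covering.
\end{proof}

\begin{remark}
Corollary \ref{corext} uses only the genus of $\CC_{q,n}$ and its map of degree $m$ to $\CH_q$. So for $q\geq 3$, Theorems \ref{thmplane} and \ref{thmDL} also hold with $\CB_{q,n}$ in place of $\CC_{q,n}$. For $q=2$ these data cannot suffice, since $\CH_{2^n}$ covers $\CB_{2,n}$ \cite[Lemma 2.4]{BM18}.
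\end{remark}

\begin{remark}
For the Ree curves with $r_0\geq 9$, the surfaces of Proposition \ref{propDL} have $2g(Y)-2>3Y^2$, whereas the constant in \eqref{ratio} is $7/5$ for $q=3$. This is why Theorem \ref{thmDL} does not include the curves $\CC_{3,n}$.
\end{remark}

\end{document}
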